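\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Ques}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\stmod}{\underline{\mathrm{mod}}\,}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\tr}{tr}

\title{A parity argument for stable equivalences of Morita type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu, Zhou and Zimmermann showed that stable equivalences of Morita type pass neither to tensor products nor to trivial extensions. We give a short self-contained proof, in which the trivial extensions are distinguished by their Cartan matrices modulo $4$.
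\end{abstract}

\maketitle

\section{Introduction}

Throughout, algebras and modules are finite dimensional over a field $k$, functors are $k$-linear, $\otimes$ means $\otimes_k$, and $W^*$ is the dual of a vector space $W$. For an algebra $A$, the category of left $A$-modules modulo the maps that factor through a projective module is written $\stmod A$. A \emph{stable equivalence} between $A$ and $B$ is an equivalence $\stmod A\to\stmod B$. Brou\'e singled out those of the following kind.

\begin{Def}[\cite{Broue}]\label{def}
A stable equivalence of Morita type between $A$ and $B$ is given by bimodules ${}_AM_B$ and ${}_BN_A$, each projective on either side, such that the bimodule $M\otimes_BN$ is the direct sum of $A$ and a projective bimodule, and $N\otimes_AM$ is the direct sum of $B$ and a projective bimodule.
\end{Def}

The functors $N\otimes_A-$ and $M\otimes_B-$ are then exact, preserve projective modules, and become quasi-inverse on the stable categories.

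Rickard \cite{Rickard1989,Rickard1991} proved that derived equivalences are compatible with tensor products and with the trivial extension $T(A)=A\ltimes A^*$. The analogous statements for Definition~\ref{def} bear on the Auslander--Reiten conjecture on the number of non-projective simple modules, and this led to two questions. In both, $A$ and $B$ are indecomposable non-simple algebras related by a stable equivalence of Morita type.

\begin{Ques}[cf.\ \cite{Rickard1998}]\label{Q1}
If $C$ is another indecomposable non-simple algebra, must there be such an equivalence between $A\otimes C$ and $B\otimes C$?
\end{Ques}

\begin{Ques}[{\cite[Question 8.3]{KLZ}}]\label{Q2}
Must there be such an equivalence between $T(A)$ and $T(B)$?
\end{Ques}

Both answers are negative, by the following theorem. Here $T_2(A)\cong A\otimes T_2(k)$ is the algebra of lower triangular $2\times2$ matrices over $A$.

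\begin{Thm}[Liu--Zhou--Zimmermann \cite{LZZ}]\label{main}\leavevmode
\begin{enumerate}
\item Two self-injective algebras $A$ and $B$ are Morita equivalent as soon as $T_2(A)$ and $T_2(B)$ are stably equivalent.
\item Over a field of characteristic $2$ there are indecomposable non-simple algebras $\Lambda$ and $\Gamma$ which are stably equivalent of Morita type, while $T(\Lambda)$ and $T(\Gamma)$ are not.
\end{enumerate}
\end{Thm}

In \cite{LZZ}, semisimple summands are excluded in (1) and the field is algebraically closed in (2). We shall need neither hypothesis. Rickard posed Question~\ref{Q1} for self-injective algebras. That case lies outside Theorem~\ref{main}, and was settled later by Bouc and Zimmermann \cite{BZ} through a computer calculation of centers. Chen and Xing \cite{CX} have recently answered Question~\ref{Q2} positively when $T(A)$ is special multiserial.

The purpose of this note is to prove Theorem~\ref{main} from textbook facts alone. The original proof of (1) uses the Auslander--Reiten translation and a theorem of Auslander and Reiten \cite[Corollary 3.2]{AR}. We keep its idea of recovering $A$ as a stable endomorphism algebra, but recognize the injective modules in the stable category directly.

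The main simplification concerns (2). The original proof obtains $\Lambda$ and $\Gamma$ from results of Carlson--Th\'evenaz \cite{CT} and Liu--Xi \cite{LX}, and presents them by quivers and relations. It then computes their centers and commutator spaces, and compares the stable centers of the trivial extensions by means of \cite{BHZ,Broue,Higman}. We use the same two algebras, but need only their Cartan matrices to separate the trivial extensions. Indeed, a stable equivalence of Morita type between self-injective algebras with even Cartan numbers preserves $\dim\End(P)$ modulo $4$ for projective $P$ (Lemma~\ref{parity}). This dimension takes the value $2$ over $T(\Lambda)$, and is always divisible by $4$ over $T(\Gamma)$.

The congruence is in the spirit of Brou\'e's isometry between the virtual characters orthogonal to the projective characters of two blocks that are stably equivalent of Morita type \cite{Broue}. It does not depend on the field, and so it also answers Question~\ref{Q2} in the other characteristics (Remark~\ref{anychar}). None of the remarks below is needed for Theorem~\ref{main}.

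\section{Triangular matrix algebras}

This section proves Theorem~\ref{main}(1).

We regard $T_2(A)$-modules as homomorphisms $(U\to V)$ of $A$-modules; see \cite[Section III.2]{ARS}. The indecomposable projectives are $(P\xrightarrow{1}P)$ and $(0\to P)$, and the indecomposable injectives are $(I\xrightarrow{1}I)$ and $(I\to0)$, where $P$ is indecomposable projective and $I$ is indecomposable injective over $A$. The structure map of a projective module is one-to-one, so
\begin{equation}\label{vanish}
\text{every map from $(U\to0)$ to a projective module is zero.}
\end{equation}

A morphism $u$ in an additive category is a \emph{weak kernel} of $g$ if $gu=0$ and every $h$ with $gh=0$ factors through $u$. The kernel of a surjective module map $g$ is a weak kernel of $g$ in the stable category. To see this, let $gh=qp$ be a factorization through a projective module and lift $q$ to $q'$ with $gq'=q$. Then $h-q'p$ has its image in $\ker g$.

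\begin{Lem}\label{inj}
An indecomposable non-projective $T_2(A)$-module $X$ is injective if and only if every non-zero weak kernel $X\to Y$ in $\stmod T_2(A)$ is a split monomorphism.
\end{Lem}

\begin{proof}
Let $X$ be injective and let $u\colon X\to Y$ be a non-zero weak kernel of $g$. Adding a projective summand to $Y$, we may take $g$ to be surjective. Let $i$ be its kernel. In the stable category $u=ia$ and $i=ub$ for some module maps $a$ and $b$, so $u=uba$. Hence $ba$ is not nilpotent, and by Fitting's lemma it is an automorphism of $X$. Thus $u$ is represented by the embedding $ia$, which splits because $X$ is injective.

Now let $X$ be non-injective, with injective envelope $j\colon X\to J$. There is a map $v\colon X\to W$ which does not factor through a projective and is not a split monomorphism:
\begin{itemize}
\item If $X$ is not simple, take $X\to X/\rad X$. A factorization through a projective would give a surjection from $X$ onto the projective cover of $X/\rad X$, which is impossible.
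\item If $X=(L\to0)$ is simple, take $v=j$ and use \eqref{vanish}.
\item If $X=(0\to L)$ is simple, take its inclusion in the indecomposable module $(L\xrightarrow{1}L)$. A factorization through a projective would make $L$, and hence $X$, projective.
\end{itemize}
The embedding $(j,v)\colon X\to J\oplus W$ is a non-zero weak kernel in the stable category. If it were split there, then $1_X=rj+sv+h$ with $h$ factoring through a projective. This would express $1_X$ as a sum of three non-units of the local ring $\End(X)$.
\end{proof}

\begin{Prop}\label{tri}
If $A$ and $B$ are self-injective and $\stmod T_2(A)$ is equivalent to $\stmod T_2(B)$, then $A$ is Morita equivalent to $B$.
\end{Prop}

\begin{proof}
We may take $A$ and $B$ basic. As $A$ is self-injective, $(A\to0)$ is the direct sum of the indecomposable injective non-projective $T_2(A)$-modules, each taken once. The same holds for $B$. By Lemma~\ref{inj}, the equivalence sends $(A\to0)$ to $(B\to0)$. By \eqref{vanish}, the stable endomorphism algebras of these objects are $A^{\op}$ and $B^{\op}$. Hence $A\cong B$.
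\end{proof}

\begin{Rem}
To answer Question~\ref{Q1}, take $C=T_2(k)$ and any indecomposable non-simple self-injective algebras that are stably equivalent of Morita type without being Morita equivalent. The Brauer tree algebras of the line and the star with three edges and multiplicity one are the standard example \cite{Rickard1989,Rickard1991}.

For this application even Lemma~\ref{inj} can be skipped, since the functors $F,F'$ of a stable equivalence of Morita type preserve injectives up to projective summands. Indeed, let $I$ be injective and embed $FI$ in an injective $J$. Then $I\subseteq F'FI\subseteq F'J$ splits, so $FI$ is a summand of $FF'J\cong J\oplus(\text{projective})$.
\end{Rem}

\section{Trivial extensions}

This section proves Theorem~\ref{main}(2).

Let $k$ have characteristic $2$. Let $G$ be the group of upper unitriangular $3\times3$ matrices over $\mathbb F_2$, which is dihedral of order $8$. Put $A=kG$, and let $X=k^3$ be the natural module. The algebra $A$ is local, and its socle is spanned by $\sigma=\sum_{g\in G}g$. The group acts diagonally on tensor products, and $A\otimes W$ is free for every module $W$. We write $E_{ij}$ for the matrix units.

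The first lemma is the classical fact that $X$ is endotrivial (cf.\ \cite{CT}). Its free summand is the restriction of the Steinberg module of $\mathrm{SL}_3(\mathbb F_2)$.

\begin{Lem}\label{endo}
We have $X^*\otimes X\cong k\oplus A$.
\end{Lem}

\begin{proof}
The left side is the space of $3\times3$ matrices under conjugation. It is the direct sum of the scalars and the $8$-dimensional module $\mathfrak{sl}_3$ of matrices of trace zero. For $g=1+aE_{12}+bE_{23}+cE_{13}$, the $(1,3)$-entry of $gE_{31}g^{-1}$ is $c(c+ab)$. The sum of these entries over $a,b,c\in\mathbb F_2$ is $1$, so $\sigma\cdot E_{31}\ne0$. The map $A\to\mathfrak{sl}_3$, $x\mapsto x\cdot E_{31}$, is thus injective on the socle. It is therefore injective, and bijective by dimension.
\end{proof}

Set
\[
U=A\oplus k,\quad V=A\oplus X,\quad \Lambda=\End_A(U)^{\op},\quad \Gamma=\End_A(V)^{\op}.
\]
The next lemma is an instance of \cite[Theorem 1.1]{LX}, which in this case can be checked directly.

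\begin{Lem}\label{equiv}
The algebras $\Lambda$ and $\Gamma$ are stably equivalent of Morita type.
\end{Lem}

\begin{proof}
Abbreviate $\Hom_A(-,-)$ to $(-,-)$, and define bimodules
\begin{align*}
{}_\Lambda M_\Gamma&=(X\otimes U,V)\cong(U,X^*\otimes V),\\
{}_\Gamma N_\Lambda&=(V,X\otimes U)\cong(X^*\otimes V,U).
\end{align*}
We have $X\otimes U\cong A^3\oplus X\in\add V$ and $X^*\otimes V\cong A^4\oplus k\in\add U$. The four descriptions therefore show that $M$ and $N$ are projective on either side.

Composition $(W,V)\otimes_\Gamma(V,W')\to(W,W')$ is bijective for $W'=V$, hence for all $W'\in\add V$. With Lemma~\ref{endo}, this gives bimodule isomorphisms
\[
M\otimes_\Gamma N\cong(X\otimes U,X\otimes U)\cong(U,X^*\otimes X\otimes U)\cong\Lambda\oplus(U,A\otimes U).
\]
Taking the coefficient of $1\in G$ is an isomorphism $(W,A\otimes W')\cong\Hom_k(W,W')$, natural in the $A$-modules $W$ and $W'$. Consequently
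\[
(U,A\otimes U)\cong U^*\otimes U\cong(U,A)\otimes(A,U).
\]
This is a projective $\Lambda$-bimodule, because $A$ is a summand of $U$. Exchanging $U$ with $V$ and $X$ with $X^*$ gives the required decomposition of $N\otimes_\Lambda M$.
\end{proof}

We now read off the Cartan matrices. Both $\Hom_A(A,W)$ and $\Hom_A(W,A)$ have dimension $\dim W$. Also $\End_A(X)\cong(k\oplus A)^G$ has dimension $2$, so it has the basis $1,E_{13}$. Thus $A$, $k$ and $X$ have local endomorphism algebras with residue field $k$. The algebras $\Lambda$ and $\Gamma$ have two simple modules each, all one-dimensional, and
\[
C_\Lambda=\begin{pmatrix}8&1\\1&1\end{pmatrix},\qquad
C_\Gamma=\begin{pmatrix}8&3\\3&2\end{pmatrix}.
\]
In particular both algebras are indecomposable and non-simple.

For any algebra $R$, the algebra $T(R)$ is symmetric, hence self-injective. It has the same simple modules as $R$, and $eT(R)f=eRf\oplus(fRe)^*$ for idempotents $e,f\in R$. Therefore
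\begin{equation}\label{cartan}
C_{T(\Lambda)}=\begin{pmatrix}16&2\\2&2\end{pmatrix},\qquad
C_{T(\Gamma)}=\begin{pmatrix}16&6\\6&4\end{pmatrix}.
\end{equation}
These four matrices already appear in \cite{LZZ}, where the first two serve to exclude a derived equivalence. The last two both have invariant factors $2$ and $14$, so the stable Grothendieck group does not distinguish them. The following lemma, valid over any field, does.

\begin{Lem}\label{parity}
Let $F=N\otimes_R-$ be a stable equivalence of Morita type between self-injective algebras $R$ and $S$. Suppose that all composition multiplicities of projective $R$-modules are even. Then every projective $R$-module $P$ satisfies
\[
\dim\End_S(FP)\equiv\dim\End_R(P)\pmod4.
\]
\end{Lem}

\begin{proof}
The right adjoint $H=\Hom_S(N,-)$ of the exact functor $F$ preserves injectives, that is, projectives. So the adjunction passes to the stable categories, where $F$ is an equivalence. Hence, for every module $Y$, the modules $HFY$ and $Y$ are isomorphic up to projective summands.

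The functions
\[
\varphi(Y)=\dim\Hom_R(P,Y),\qquad\psi(Y)=\dim\Hom_S(FP,FY)
\]
are additive on short exact sequences, since $P$ and $FP$ are projective. By hypothesis $\varphi$ is then even on projective modules, and so
\[
\psi(Y)=\varphi(HFY)\equiv\varphi(Y)\pmod2.
\]
Take for $Y$ the semisimple module whose composition multiplicities are half those of $P$. Then $\psi(P)=2\psi(Y)\equiv2\varphi(Y)=\varphi(P)\pmod4$.
\end{proof}

\begin{Prop}\label{triv}
There is no stable equivalence of Morita type between $T(\Lambda)$ and $T(\Gamma)$.
\end{Prop}

\begin{proof}
By \eqref{cartan}, the Cartan numbers of $T(\Lambda)$ are even, and one of its projective modules has an endomorphism algebra of dimension $2$. The endomorphism algebra of a projective $T(\Gamma)$-module has dimension $16a^2+12ab+4b^2$, where $a$ and $b$ are the multiplicities of the two indecomposable projectives. This is divisible by $4$, so an equivalence would contradict Lemma~\ref{parity}.
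\end{proof}

The proof of Theorem~\ref{main} is complete.

\begin{Rem}\label{anychar}
Two published results extend the example to an algebraically closed field of any characteristic. Let
\[
A=k\langle x,y\rangle/(x^2,\ y^2,\ xyxy-yxyx),
\]
a local symmetric algebra of dimension $8$, and let $R=k+kx$. Dugas \cite[Theorem 5.4 and Section 7]{Dugas} shows that the kernel of the multiplication $A\otimes_RA\to A$ induces a stable self-equivalence of Morita type. It sends $k$ to the uniserial module $X=\rad(A/Ax)$, which has the basis $y,xy,yxy$ and satisfies $\dim\End_A(X)=2$.

By \cite[Theorem 1.1]{LX}, a stable equivalence of Morita type $F$ between self-injective algebras $A$ and $B$ yields one between $\End_A(A\oplus W)^{\op}$ and $\End_B(B\oplus FW)^{\op}$, for any module $W$. Taking $W=k$ gives two algebras with the Cartan matrices $C_\Lambda$ and $C_\Gamma$ above. The proof of Proposition~\ref{triv} applies to them unchanged.
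\end{Rem}

\begin{Rem}
Return to $A=kG$, with $k$ algebraically closed of characteristic $2$. Our $X$ is one of the two uniserial summands of $\rad A/\rad^4A$, which are exchanged by an automorphism of $G$. So $\Lambda$ and $\Gamma$ are the algebras of \cite{LZZ}. There Proposition~\ref{triv} is deduced from the fact that $T(\Lambda)$ and $T(\Gamma)$ have non-isomorphic stable centers. For completeness we recover this fact too, following the plan of \cite{LZZ} but without quivers.

The projective center of a symmetric algebra has dimension equal to the rank over $k$ of the Cartan matrix \cite[Proposition 2.3 and Corollary 2.7]{Higman}. By \eqref{cartan}, the stable centers in question are thus the centers. Moreover $Z(T(R))=Z(R)\ltimes(R/[R,R])^*$ for any algebra $R$ \cite[Proposition 3.2]{BHZ}. As $U$ and $V$ are generators, $Z(\Lambda)$ and $Z(\Gamma)$ consist of the multiplications by elements of $Z(A)$. Let $z\in G$ be the central involution and put $\zeta=1+z\in A$. The non-central conjugacy classes are the pairs $\{g,gz\}$, so $\rad Z(A)=\zeta A$, and its square is zero. For $R=\Lambda,\Gamma$ it follows that
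\[
\rad^2Z(T(R))=0\iff(\rad Z(R))R\subseteq[R,R].
\]

This condition holds for $\Lambda$. Since $\zeta$ kills $k$, the ideal $(\rad Z(\Lambda))\Lambda$ is $\zeta A\subseteq\End_A(A)^{\op}$. It is spanned by $\sigma$ and the commutators $g+gz$ with $g$ non-central. The element $\sigma$ is also a commutator in $\Lambda$, because it is a composite $A\to k\to A$ whose reverse composite is zero.

The condition fails for $\Gamma$. By Lemma~\ref{endo}, $\End_k(V)$ is the direct sum of $k1_V$ and the free submodule of maps whose $X$-to-$X$ block has trace zero. Hence $\End_A(V)=k1_V+\sigma\cdot\End_k(V)$. Since $\zeta$ acts on $X$ as $E_{13}$, it acts on $V$ as $\sigma\cdot m$ for some $m\in\End_k(V)$. Define $t\in\Gamma^*$ by $t(f)=\tr(mf)$, so that $t(\sigma\cdot n)=\tr(\zeta n)$ for $n\in\End_k(V)$. For $f=\sigma\cdot n$ and $f'\in\End_A(V)$ we get
\[
t(ff')=\tr(\zeta nf')=\tr(\zeta f'n)=t(f'f).
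\]
Thus $t$ vanishes on $[\Gamma,\Gamma]$. Let $e$ be the projection onto $X$. The proof of Lemma~\ref{endo} gives $\sigma\cdot E_{31}=E_{13}=\zeta e$, whence $t(\zeta e)=\tr(E_{13}E_{31})=1$. So $\zeta e\notin[\Gamma,\Gamma]$, and the two stable centers are not isomorphic.
\end{Rem}

\end{document}
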